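\documentclass[twoside]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rmk}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bfU}{\mathbf{u}}
\newcommand{\bfV}{\mathbf{v}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\prN}{\mathit{Pr}}
\newcommand{\ra}{\mathit{Ra}}
\newcommand{\rab}{\widetilde{\mathit{Ra}}}
\newcommand{\hate}{\hat{\mathbf{e}}_d}

\title{A Short Proof of Unique Ergodicity in\\ Randomly Forced Rayleigh-B\'enard Convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\"oldes, Glatt-Holtz, Richards and Whitehead proved that the two-dimensional stochastic Boussinesq system, heated from below, has a unique invariant measure when many modes of both components are forced, or when many temperature modes are forced and the Prandtl number is large. We give a short proof that treats the two cases together. Its only a priori estimate is an almost sure bound on the mean dissipation, obtained from one quadratic energy centered at a boundary layer profile. No maximum principle, $L^p$ estimate, exponential martingale inequality or abstract coupling theorem is used. The proof also shows that time averages converge almost surely from every initial condition, and it applies to the infinite Prandtl system in two and three dimensions.
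\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A fluid layer heated from below begins to convect once buoyancy overcomes dissipation. Under strong heating the motion is irregular, and what one hopes to predict are its long time averages. When the equations include a random force, these averages are described by invariant measures, and the first question is whether there is only one.

We study this question for the Boussinesq system
\begin{align}
 \frac1{\prN}(d\bfU+\bfU\cdot\nabla\bfU\,dt)+\nabla p\,dt
   &=(\Delta\bfU+\ra\,T\hate)\,dt+\sum_{k=1}^{N_1}\tilde\sigma_k\,d\tilde W^k,
   \qquad \nabla\cdot\bfU=0, \label{eq:vel}\\
 dT+\bfU\cdot\nabla T\,dt&=\Delta T\,dt+\sum_{k=1}^{N_2}\sigma_k\,dW^k \label{eq:temp}
\end{align}
in the periodic layer $\DD=(\RR/L\mathbb Z)^{d-1}\times(0,1)$, with
\begin{equation}\label{eq:bc}
 \bfU|_{x_d=0}=\bfU|_{x_d=1}=0,\qquad T|_{x_d=0}=\rab,\qquad T|_{x_d=1}=0 .
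\end{equation}
The Prandtl number $\prN$ and the Rayleigh numbers $\ra,\rab$ are positive, $\hate$ is the upward unit vector, and the $\tilde W^k,W^k$ are independent standard Brownian motions. The families $\{\tilde\sigma_k\}$ and $\{\sigma_k\}$ are orthogonal eigenbases of the Stokes operator and of $-\Delta$ with zero data on the plates. Their eigenvalues are $\tilde\lambda_1\le\tilde\lambda_2\le\cdots$ and $\lambda_1\le\lambda_2\le\cdots$. We normalize $\sum_{k\le N_2}\|\sigma_k\|_{L^2}^2=1$ and write $\|\tilde\sigma\|^2=\sum_{k\le N_1}\|\tilde\sigma_k\|_{L^2}^2$. The value $N_1=0$ is allowed.

Invariant measures for a stochastic B\'enard problem were constructed by Ferrario \cite{Fer97}. Uniqueness for \eqref{eq:vel}--\eqref{eq:bc} is the main result of F\"oldes, Glatt-Holtz, Richards and Whitehead \cite[Theorem~1.1]{FGHRW16}. Butkovsky, Kulik and Scheutzow \cite{BKS20} later obtained exponential ergodicity at small Rayleigh numbers. We prove the theorem of \cite{FGHRW16}, for all Rayleigh numbers, in the following slightly stronger form.

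\begin{Thm}\label{thm:1}
Let $d=2$. There is a constant $C_*=C_*(L,\ra,\rab)$ such that, if
\begin{equation}\label{eq:cond}
 \Lambda:=\min\bigl\{\prN\,\tilde\lambda_{N_1+1},\ \lambda_{N_2+1}-2\prN\,\ra^2\bigr\}
 >C_*\,\frac{1+\prN\|\tilde\sigma\|^2}{\min\{\prN,\sqrt{\prN}\}},
\end{equation}
then \eqref{eq:vel}--\eqref{eq:bc} has exactly one invariant probability measure $\mu$, and $\mu$ is ergodic. Moreover, for every initial condition in the $L^2$ phase space $H$ and every bounded Lipschitz $f:H\to\RR$, the solution $U=(\bfU,T)$ satisfies
\begin{equation}\label{eq:lln}
 \lim_{t\to\infty}\frac1t\int_0^tf(U(s))\,ds=\int_Hf\,d\mu\qquad\text{almost surely.}
\end{equation}
Condition \eqref{eq:cond} holds in each of the following cases:
\begin{enumerate}[(i)]
\item $\prN>0$ is arbitrary, and $N_1$ and $N_2$ are large enough;
\item $N_1\ge0$ is arbitrary, $\prN$ is large enough, and $N_2=N_2(L,\prN,\ra)$ is large enough.
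\end{enumerate}
\end{Thm}

The thresholds for $N_1,N_2$ in (i) and for $\prN$ in (ii) depend on the remaining parameters and on an upper bound for $\|\tilde\sigma\|$. The same is true in \cite{FGHRW16}, where $\|\tilde\sigma\|$ enters through the constant $C_2$ of Proposition~3.2.

Most of the work in \cite{FGHRW16} goes into a priori estimates. The obstacle is that, after the conductive profile is subtracted from $T$, the coupling terms in the energy balance are dominated by dissipation only when $\ra\,\rab$ is small. That paper therefore compares $T$ with an auxiliary stochastic drift-diffusion equation by the maximum principle, derives tail bounds for the auxiliary solution, and combines three exponential martingale estimates to control the full system. (A similar comparison gives the absorbing set in \cite{FS21}.)

We subtract a different profile, one whose entire drop takes place in a thin layer at the bottom plate. The coupling terms are then dominated at every Rayleigh number, and a single It\^o computation bounds the mean dissipation almost surely. The device is due to Hopf \cite{Hop40} and underlies the background method of Constantin and Doering \cite{CD96}. It appears in \cite[Section~6]{FGHRW16} as well, where it is used to bound the Nusselt number after the maximum principle estimates and ergodicity have been established. Our observation is that it can be used first, and that it then replaces those estimates altogether.

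For uniqueness we follow the familiar plan of steering one solution toward another through the determining modes \cite{FP67} and absorbing the control into the noise. This plan was developed in \cite{EMS01,Mat02,Hai02,HMS11} and is used in \cite{FGHRW16}; its most economical forms are those of Glatt-Holtz, Mattingly and Richards \cite{GHMR17} and Kulik and Scheutzow \cite{KS18}. Because our dissipation bound holds almost surely, the control never has to be switched off, and there is no good event whose probability must be estimated. An absolute continuity argument of Liptser and Shiryaev \cite{LS72}, which we reproduce, and Birkhoff's theorem then finish the proof. That absolute continuity alone makes a cutoff of the control unnecessary was noted for delay equations in \cite{KS18}.

The second uniqueness theorem of \cite{FGHRW16} (Theorem~1.3 there) follows in the same way. It concerns the infinite Prandtl system, in which \eqref{eq:vel} is replaced by
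\begin{equation}\label{eq:stokes}
 -\Delta\bfU+\nabla p=\ra\,T\hate,\qquad\nabla\cdot\bfU=0 .
\end{equation}

\begin{Thm}\label{thm:2}
Let $d\in\{2,3\}$, and let $N_2=N_2(L,\ra,\rab)$ be large enough. Then \eqref{eq:temp}, \eqref{eq:bc}, \eqref{eq:stokes} has exactly one invariant probability measure on $L^2(\DD)$. It is ergodic, and \eqref{eq:lln} holds for $T$ from every initial condition.
\end{Thm}

We do not recover the exponential $L^p$ moment bounds of \cite{FGHRW16}. They have other uses, but the two theorems above do not need them.

Section~\ref{sec:frame} fixes the setting. The dissipation bound is proved in Section~\ref{sec:apriori}, and Section~\ref{sec:exist} deduces the existence of an ergodic measure. Section~\ref{sec:unique} contains the proofs of both theorems.

\section{Mathematical Framework}\label{sec:frame}

We take $d=2$ until Section~\ref{sec:inf}.

\subsection{Notation}

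We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\DD)$, and $H^1_0$ for the $H^1$ functions that vanish on both plates. For $h\in H_0^1$, Cauchy--Schwarz gives $|h(x)|^2\le x_2\int_0^1|\partial_2h(x_1,z)|^2dz$. Hence
\begin{equation}\label{eq:poin}
 \int_{\{x_2<\delta\}}|h|^2\,dx\le\frac{\delta^2}2\|\nabla h\|^2\qquad(0<\delta\le1).
\end{equation}
With $\delta=1$ this is a Poincar\'e inequality, and it shows that $\tilde\lambda_1\ge2$. We also use Ladyzhenskaya's inequality for scalar or vector valued $h\in H_0^1$,
\begin{equation}\label{eq:lady}
 \|h\|_{L^4}^2\le c\|h\|\|\nabla h\|,\qquad c=c(L).
\end{equation}

\subsection{Functional Setting}

Let $V_1$ be the space of divergence free fields in $(H_0^1)^2$ and $H_1$ its closure in $L^2$. Put $H=H_1\times L^2(\DD)$ and $V=V_1\times H_0^1$. The states of class $H^1$ satisfying \eqref{eq:bc} form the affine space $\bar U+V$, where $\bar U=(0,\rab(1-x_2))$. For $U=(\bfU,T)\in\bar U+V$ define $F(U)\in V^*$ by
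\[
 \langle F(U),w\rangle=\prN\langle\nabla\bfU,\nabla\bfV\rangle+\langle\nabla T,\nabla\phi\rangle
 +\langle\bfU\cdot\nabla U,w\rangle-\prN\,\ra\langle T,v_2\rangle,\qquad w=(\bfV,\phi)\in V.
\]
Let $n=N_1+N_2$, let $\bfW=(\tilde W,W)$ be the driving Wiener process in $\RR^n$, and set
\[
 \Sigma(\tilde z,z)=\Bigl(\prN\sum_{k\le N_1}\tilde z_k\tilde\sigma_k,\ \sum_{k\le N_2}z_k\sigma_k\Bigr).
\]
The map $\Sigma:\RR^n\to H$ is injective, and we write $\Pi$ for the orthogonal projection of $H$ onto its range. The system \eqref{eq:vel}--\eqref{eq:bc} reads $dU+F(U)\,dt=\Sigma\,d\bfW$.

Since the noise is additive, the equation can be solved path by path. Let $\mathcal W$ be the space of continuous paths $\omega:[0,\infty)\to\RR^n$ with $\omega(0)=0$. We use the usual well-posedness theorem for two-dimensional flows in the following form.

\begin{Prop}\label{prop:wp}
Let $\beta\ge0$. For all $X_0\in H$, $\omega\in\mathcal W$ and $g\in C([0,\infty);H)$, the equation
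\begin{equation}\label{eq:path}
 X(t)+\int_0^t\bigl(F(X)+\beta\Pi(X-g)\bigr)\,ds=X_0+\Sigma\omega(t)
\end{equation}
has a unique solution with $X-\bar U\in C([0,\infty);H)\cap L^2_{loc}([0,\infty);V)$. Its restriction to $[0,t]$ is a continuous function, in the uniform norms, of $X_0$ and of the restrictions of $\omega$ and $g$ to $[0,t]$.
\end{Prop}

Indeed, $\bar U+\Sigma\omega(t)$ is smooth in space. So $Z=X-\bar U-\Sigma\omega$ solves a deterministic equation with the dissipation and the quadratic term of the Navier--Stokes equations, a source in $C([0,\infty);H)$, and linear terms bounded in $H$ by $C(t)\|\nabla Z\|$ with $C(t)$ locally bounded. The Galerkin and Gr\"onwall arguments of \cite[Chapter~III, \S3]{Tem01} apply to it; see also \cite[Section~2.4]{KS12}. Only finite time bounds are involved here.

We denote the solution for $\beta=0$ by $S_t(X_0,\omega)$. Then $U(t)=S_t(U_0,\bfW)$ solves \eqref{eq:vel}--\eqref{eq:bc}, and $P_tf(U_0)=\E f(S_t(U_0,\bfW))$ is a Feller Markov semigroup on $H$.

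\section{A Priori Estimates}\label{sec:apriori}

The following bound is the only one we need.

\begin{Prop}\label{prop:diss}
There is a constant $K=K(L,\ra,\rab)$ such that, for every $U_0\in H$,
\begin{equation}\label{eq:diss}
 \limsup_{t\to\infty}\frac1t\int_0^t\|\nabla U\|^2\,ds\le K_1:=K\bigl(1+\prN\|\tilde\sigma\|^2\bigr)
 \qquad\text{almost surely.}
\end{equation}
\end{Prop}

\begin{proof}
Set
\[
 \delta=\frac1{1+\ra\,\rab},\qquad \tau(x_2)=\rab\,(1-x_2/\delta)_+,\qquad \theta=T-\tau .
\]
The profile $\tau$ is Lipschitz and has the boundary values of $T$, so $\theta\in H_0^1$ for almost every time. Also $\|\tau'\|^2=L\rab^2/\delta$ depends only on $L,\ra,\rab$. Since $\tau\hate$ is a gradient, $\langle T,u_2\rangle=\langle\theta,u_2\rangle$. It\^o's formula for the squared norm \cite{KR81} gives
\begin{align}
 \frac1{\prN}\,d\|\bfU\|^2+2\|\nabla\bfU\|^2dt
   &=\bigl(2\ra\langle\theta,u_2\rangle+\prN\|\tilde\sigma\|^2\bigr)dt
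     +2\sum_k\langle\tilde\sigma_k,\bfU\rangle\,d\tilde W^k,\label{eq:ito:u}\\
 d\|\theta\|^2+2\|\nabla\theta\|^2dt
   &=\bigl(1-2\langle\tau'\theta,u_2\rangle-2\langle\tau',\partial_2\theta\rangle\bigr)dt
     +2\sum_k\langle\sigma_k,\theta\rangle\,dW^k.\label{eq:ito:T}
\end{align}
We add \eqref{eq:ito:u} to $\ra^2$ times \eqref{eq:ito:T}, and write
\[
 \mathcal E=\prN^{-1}\|\bfU\|^2+\ra^2\|\theta\|^2,\qquad G=\|\nabla\bfU\|^2+\ra^2\|\nabla\theta\|^2 .
\]
The derivative $\tau'$ equals $-\rab/\delta$ on $\{x_2<\delta\}$ and vanishes elsewhere. Applying \eqref{eq:poin} to the whole layer and to this strip, we find
\[
 2\ra|\langle\theta,u_2\rangle|+2\ra^2|\langle\tau'\theta,u_2\rangle|
 \le\ra\,(1+\ra\,\rab\,\delta)\|\nabla\bfU\|\|\nabla\theta\|
 \le2\ra\|\nabla\bfU\|\|\nabla\theta\|\le G .
\]
Moreover $2\ra^2|\langle\tau',\partial_2\theta\rangle|\le\frac12G+2\ra^2\|\tau'\|^2$. Therefore
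\begin{equation}\label{eq:lyap}
 \mathcal E(t)+\frac12\int_0^tG\,ds\le\mathcal E(0)+K_0t+M_t,\qquad
 K_0=\prN\|\tilde\sigma\|^2+\ra^2(1+2\|\tau'\|^2).
\end{equation}
Here $M$ is a continuous local martingale, and by \eqref{eq:poin} its quadratic variation satisfies
\[
 \langle M\rangle_t\le2(\|\tilde\sigma\|^2+\ra^2)\int_0^tG\,ds.
\]
We can write $M_t=B_{\langle M\rangle_t}$ for a Brownian motion $B$ \cite[Chapter~V]{RY99}, and $B_r/r\to0$ almost surely. Hence $\sup_t\bigl(M_t-\frac14\int_0^tG\,ds\bigr)<\infty$ almost surely, and \eqref{eq:lyap} yields $\limsup_t\frac1t\int_0^tG\,ds\le4K_0$. Since $\|\nabla U\|^2\le(1+2\ra^{-2})G+2\|\tau'\|^2$, the bound \eqref{eq:diss} follows.
\end{proof}

\section{Existence of Invariant States}\label{sec:exist}

We use three standard facts about a Feller semigroup on a Polish space whose process has continuous paths; see \cite[Chapter~3]{DPZ96}. Weak limit points, as $t\to\infty$, of the averages $\nu_t=\frac1t\int_0^t\nu P_s\,ds$ are invariant (Krylov--Bogoliubov). Extreme points of the set of invariant probability measures are ergodic. If the initial law $\mu$ is ergodic, then time averages of a bounded measurable $f$ converge almost surely to $\int f\,d\mu$ (Birkhoff).

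\begin{Prop}\label{prop:exist}
For all values of the parameters, $P_t$ has an ergodic invariant probability measure.
\end{Prop}

\begin{proof}
The sets $\mathcal K_R=\{U\in\bar U+V:\|\nabla U\|^2\le R\}$ are compact in $H$. By \eqref{eq:diss}, the fraction of $[0,t]$ that a solution spends outside $\mathcal K_R$ has upper limit at most $K_1/R$ almost surely. This fraction is at most one, so Fatou's lemma gives, for every initial law $\nu$,
\[
 \limsup_{t\to\infty}\nu_t(H\setminus\mathcal K_R)\le K_1/R .
\]
Thus the sequence $(\nu_m)_{m\in\mathbb N}$ is tight, and an invariant measure exists. If $\nu$ is invariant then $\nu_t=\nu$, so the same inequality shows that the set of invariant measures is tight. This set is also closed and convex, and by the Krein--Milman theorem it has an extreme point.
\end{proof}

\section{Unique Ergodicity Results}\label{sec:unique}

\subsection{Reduction to Synchronization}

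Given $U_0,\tilde U_0\in H$ and $\beta>0$, let $U=S(U_0,\bfW)$ and let $\tilde U$ solve
\begin{equation}\label{eq:nudge}
 d\tilde U+F(\tilde U)\,dt=\Sigma\,d\bfW-\beta\Pi(\tilde U-U)\,dt,\qquad\tilde U(0)=\tilde U_0 .
\end{equation}
By Proposition~\ref{prop:wp} with $g=U$, the process $\tilde U$ exists and is continuous and adapted.

\begin{Prop}\label{prop:reduce}
Suppose that, for some $\beta>0$ and all $U_0,\tilde U_0\in H$, the difference $\|\tilde U(t)-U(t)\|$ almost surely decays exponentially. Then the ergodic measure $\mu$ of Proposition~\ref{prop:exist} is the only invariant probability measure, and \eqref{eq:lln} holds for every $U_0\in H$.
\end{Prop}

\begin{proof}
Fix a bounded Lipschitz $f$. By the theorems of Birkhoff and Fubini there is a point $\tilde U_0\in H$ for which the Borel set
\[
 \mathcal A=\Bigl\{\omega\in\mathcal W:\ \frac1t\int_0^tf(S_s(\tilde U_0,\omega))\,ds\to\int f\,d\mu\Bigr\}
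\]
has Wiener measure one. Let $U_0$ be arbitrary, and put $a=\beta\Sigma^{-1}\Pi(U-\tilde U)$. By \eqref{eq:nudge} and uniqueness in Proposition~\ref{prop:wp},
\begin{equation}\label{eq:shift}
 \tilde U=S\Bigl(\tilde U_0,\ \bfW+\int_0^\cdot a\,ds\Bigr),
\end{equation}
and by hypothesis $\int_0^\infty|a|^2ds<\infty$ almost surely.

We claim that $\bfW+\int_0^\cdot a\,ds\in\mathcal A$ almost surely. For $m\in\mathbb N$ let $a_m(t)=a(t)\mathbf 1\{\int_0^t|a|^2ds\le m\}$. This process is progressively measurable and $\int_0^\infty|a_m|^2ds\le m$. By Girsanov's theorem \cite[Chapter~VIII]{RY99}, $\bfW+\int_0^\cdot a_m\,ds$ is a Wiener process on $[0,\infty)$ under a measure equivalent to $\Prb$. It therefore lies in $\mathcal A$ with $\Prb$-probability one. For almost every outcome $a_m\equiv a$ once $m$ is large, which proves the claim.

By the claim and \eqref{eq:shift}, the time averages of $f(\tilde U)$ converge to $\int f\,d\mu$ almost surely. Since $f(U(t))-f(\tilde U(t))\to0$, so do those of $f(U)$, and this is \eqref{eq:lln}. If $\nu$ is any invariant probability measure, dominated convergence now gives $\int f\,d\nu=\int f\,d\nu_t\to\int f\,d\mu$. Bounded Lipschitz functions determine measures, so $\nu=\mu$.
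\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}

\begin{proof}
We verify the hypothesis of Proposition~\ref{prop:reduce} with $2\beta=\max\{\prN\,\tilde\lambda_{N_1+1},\lambda_{N_2+1}\}$. Write
\[
 w=(\bfV,\phi)=\tilde U-U,\qquad D=\prN\|\nabla\bfV\|^2+\|\nabla\phi\|^2,\qquad\rho=\min\{\prN,\sqrt{\prN}\}.
\]
The noise and the boundary data cancel in the difference, so $w\in L^2_{loc}([0,\infty);V)$ and $\partial_tw\in L^2_{loc}([0,\infty);V^*)$. We have $\tilde\bfU\cdot\nabla\tilde U-\bfU\cdot\nabla U=\tilde\bfU\cdot\nabla w+\bfV\cdot\nabla U$ and $\langle\tilde\bfU\cdot\nabla w,w\rangle=0$. Hence
\begin{equation}\label{eq:diff}
 \frac12\frac{d}{dt}\|w\|^2+D+\beta\|\Pi w\|^2=\prN\,\ra\langle\phi,v_2\rangle-\langle\bfV\cdot\nabla U,w\rangle .
\end{equation}
By \eqref{eq:poin}, the first term on the right is at most $\frac14D+\prN\,\ra^2\|\phi\|^2$. For the second, note that $\|\nabla\bfV\|^2\le D/\prN$ and $\|\nabla w\|^2\le D/\min\{1,\prN\}$, so that $\|\nabla\bfV\|\|\nabla w\|\le D/\rho$. Then \eqref{eq:lady} gives
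\[
 |\langle\bfV\cdot\nabla U,w\rangle|\le\|\bfV\|_{L^4}\|w\|_{L^4}\|\nabla U\|
 \le c\|w\|\Bigl(\frac D\rho\Bigr)^{1/2}\|\nabla U\|
 \le\frac14D+\frac{c^2}\rho\|\nabla U\|^2\|w\|^2 .
\]
Expanding $\bfV$ and $\phi$ in the two eigenbases, and using $2\beta\|\Pi w\|^2$ on the forced modes and $D$ on the others, we also have
\[
 D+2\beta\|\Pi w\|^2\ge\prN\,\tilde\lambda_{N_1+1}\|\bfV\|^2+\lambda_{N_2+1}\|\phi\|^2 .
\]
Inserting these bounds in \eqref{eq:diff} yields
\[
 \frac d{dt}\|w\|^2\le\Bigl(-\Lambda+\frac{2c^2}\rho\|\nabla U\|^2\Bigr)\|w\|^2 .
\]
By Gr\"onwall's inequality and Proposition~\ref{prop:diss}, almost surely
\[
 \limsup_{t\to\infty}\frac1t\log\|w(t)\|^2\le-\Lambda+2c^2K\,\frac{1+\prN\|\tilde\sigma\|^2}{\rho}.
\]
With $C_*=2c^2K$, condition \eqref{eq:cond} says that the right side is negative, so Proposition~\ref{prop:reduce} applies.

It remains to check \eqref{eq:cond} in the two cases. In case (i), $\Lambda\to\infty$ as $N_1,N_2\to\infty$, while the right side of \eqref{eq:cond} involves $N_1,N_2$ only through $\|\tilde\sigma\|$. In case (ii), take $\prN\ge\max\{1,C_*^2(1+\|\tilde\sigma\|^2)^2\}$, and then $N_2$ so large that $\lambda_{N_2+1}\ge2\prN(1+\ra^2)$. Since $\tilde\lambda_1\ge2$, we get $\Lambda\ge2\prN$ for every $N_1\ge0$. The right side of \eqref{eq:cond} is at most $C_*(1+\|\tilde\sigma\|^2)\sqrt{\prN}\le\prN$.
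\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}\label{sec:inf}

\begin{proof}
Now the state is $T\in H=L^2(\DD)$, and $\Sigma$ and $\Pi$ have only their temperature components. The velocity $\bfU=\mathcal MT$ is the no-slip solution of \eqref{eq:stokes}. The $H^2$ estimate for the Stokes problem \cite[Chapter~I]{Tem01} and the embedding $H^2\subset L^\infty$, valid for $d\le3$, give
\begin{equation}\label{eq:M}
 \|\mathcal MT\|_{L^\infty}\le c_1\ra\|T\|,\qquad c_1=c_1(L,d).
\end{equation}
With \eqref{eq:M} in place of \eqref{eq:lady}, Proposition~\ref{prop:wp} holds in both dimensions.

Testing \eqref{eq:stokes} with $\bfU$ gives $\|\nabla\bfU\|^2=\ra\langle\theta,u_d\rangle$. This is \eqref{eq:ito:u} with the terms containing $\prN^{-1}$ and $\tilde\sigma$ deleted. The proof of Proposition~\ref{prop:diss}, with $x_d$ in place of $x_2$ and $\mathcal E=\ra^2\|\theta\|^2$, therefore shows that
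\[
 \limsup_{t\to\infty}\frac1t\int_0^t\|\nabla T\|^2ds\le K=K(L,d,\ra,\rab)\qquad\text{almost surely.}
\]
The proofs of Propositions~\ref{prop:exist} and~\ref{prop:reduce} use nothing else about the equation.

Take $\beta=\lambda_{N_2+1}$ in \eqref{eq:nudge}. By \eqref{eq:M}, the difference $\phi=\tilde T-T$ satisfies
\[
 \frac12\frac d{dt}\|\phi\|^2
 =-\|\nabla\phi\|^2-\beta\|\Pi\phi\|^2-\langle\mathcal M\phi\cdot\nabla T,\phi\rangle
 \le\bigl(-\lambda_{N_2+1}+c_1\ra\|\nabla T\|\bigr)\|\phi\|^2 .
\]
By Cauchy--Schwarz, the time average of $\|\nabla T\|$ has upper limit at most $\sqrt K$. So $\|\phi\|$ almost surely decays exponentially as soon as $\lambda_{N_2+1}>c_1\ra\sqrt K$, and Proposition~\ref{prop:reduce} applies.
\end{proof}

\end{document}
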